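# Carrier cones without the ∂̄-equation: an elementary proof of Smirnov's localization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smirnov proved density, decomposition and intersection theorems for the carrier cones of functionals on the spaces $\mathcal E^\beta_\alpha$ of entire test functions. His proof uses Hörmander's $L^2$ estimates, plurisubharmonic approximation of the weights, and the theory of nuclear and DFS spaces. We give a short proof of the full theorem that uses none of these tools. The main step is an explicit series expansion, obtained by averaging Taylor polynomials against powers of $(\sin z)/z$.

## 1. Introduction

### The theorem

Throughout, $|\cdot|$ is the maximum norm on $\mathbb C^k$ and $z=x+iy$. For a nonempty set $W\subset\mathbb R^k$ put
$$d_W(z)=\inf_{\xi\in W}|z-\xi| .$$
Cones are nonempty. A *conic neighborhood* of a cone $U\subset\mathbb R^k$ is a cone $W\supset U$ such that $W\setminus\{0\}$ is open.

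Let $\alpha,\beta$ be unbounded, continuous, nondecreasing functions on $[0,\infty)$. Assume that $\beta$ is convex and that, for some $\varkappa>0$, the function $\alpha(s)/s^\varkappa$ is nondecreasing for large $s$. Put
$$\rho_{W,A,B}(z)=-\alpha(|x|/A)+\beta(B|y|)+\beta(Bd_W(x)).$$
The entire functions with $\sup|f|e^{-\rho_{W,A,B}}<\infty$ form a Banach space. The space $\mathcal E(U)=\mathcal E^\beta_\alpha(U)$ is the locally convex inductive limit of these spaces over all $A,B>0$ and all conic neighborhoods $W$ of $U$. A closed cone $K$ *carries* a functional $u\in\mathcal E'(\mathbb R^k)$ if $u$ extends continuously to $\mathcal E(K)$.

**Theorem** (Smirnov [1, Theorem 1]). *Suppose that $\mathcal E(\mathbb R^k)\neq\{0\}$. Let $K_1,K_2$ be closed cones and let $u\in\mathcal E'(\mathbb R^k)$.*

1. *$\mathcal E(\mathbb R^k)$ is dense in $\mathcal E(U)$ for every cone $U$.*
2. *If $K_1\cup K_2$ carries $u$, then $u=u_1+u_2$, where $u_j\in\mathcal E'(\mathbb R^k)$ is carried by $K_j$.*
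3. *If both $K_1$ and $K_2$ carry $u$, then so does $K_1\cap K_2$.*

### Previous proofs

Soloviev [2, 3] proved the theorem for the Gelfand–Shilov spaces $S^\nu_\mu$ with $0\le\nu<1$, where $\alpha(s)=s^{1/\mu}$ and $\beta(s)=s^{1/(1-\nu)}$. For $\nu>0$ he gave a short elementary proof [2, §4], which multiplies a test function by entire cutoffs built from a nonzero element of $\mathcal E^\beta_\beta(\mathbb R^k)$. Such an element need not exist, and in particular it does not exist when $\beta(s)=s$. In that case Soloviev used Hörmander's $L^2$ estimates for $\bar\partial$. The related papers [4, 5] also rely on these estimates for functions of exponential type.

The only proof of the general theorem known to me is Smirnov's. It has four stages:

- The supremum norms are replaced by Hilbert norms, using a nuclearity result from another paper.
- Plurisubharmonic approximations to the weights are constructed from two upper envelopes.
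- Hörmander's theorem is applied twice, once for density and once to split test functions.
- Statements 2 and 3 are deduced using the open mapping theorem for DFS spaces.

### What is new

The theorem is Smirnov's. The contribution here is a proof, under the same hypotheses, that dispenses with all four stages.

One explicit expansion, the Proposition of Section 3, gives both density and the splitting of test functions. Its proof needs only Cauchy's inequalities in one variable and elementary bounds for $(\sin z)/z$. It holds for arbitrary subsets of $\mathbb R^k$ and converges geometrically. Its norm bounds make the open mapping theorem unnecessary in statement 3. Statement 2 is proved directly from the theorems of Montel and Hahn–Banach. I know of no earlier proof that avoids the $\bar\partial$-equation, even for $\beta(s)=s$.

The idea is as follows. A fixed entire cutoff may be unable to suppress the growth of $f$ outside a cone. However, a high power of $(\sin z)/z$ can always suppress the growth of a *Taylor polynomial* of $f$. We therefore use polynomials of degree less than $n$ at the distance from the cone where the weight reaches about $e^n$, and then sum over $n$.

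The ingredients are classical. They are Jackson's kernels, Whitney's gluing of Taylor polynomials, Bernstein's telescoping of approximants, and Ehrenpreis's device of letting the cutoff depend on the order. Entire cutoffs obtained by integrating a kernel over a cone appear in [2, §4]. Both $(\sin z)/z$ and translates of a fixed test function are used in [1] to build plurisubharmonic functions.

## 2. Notation

The hypothesis involving $\varkappa$ gives $\alpha(2s)\ge2^\varkappa\alpha(s)$ for large $s$. We use it only through the consequence
$$\alpha(2s)-\alpha(s)\to\infty\qquad(s\to\infty).\tag{1}$$
Adding constants to $\alpha$ and $\beta$ changes neither (1) nor the spaces, so we assume $\alpha(0)=\beta(0)=0$. Monotonicity and convexity then give, for $s,t\ge0$,
$$\alpha\Big(\frac{s+t}2\Big)\le\alpha(s)+\alpha(t),\qquad \beta(s)+\beta(t)\le\beta(s+t)\le\beta(2s)+\beta(2t),\tag{2}$$
$$t\beta(s)\le\beta(ts)\quad\text{if }t\ge1.\tag{3}$$

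For nonempty $W\subset\mathbb R^k$ and $A>0$, let $E_A(W)$ be the Banach space of entire functions with finite norm
$$\|f\|_{W,A}=\sup_z\frac{|f(z)|}{w_{W,A}(z)},\qquad w_{W,A}(z)=\exp\{\beta(Ad_W(z))-\alpha(|x|/A)\}.$$
The weight increases when $A$ increases or $W$ shrinks, and
$$w_{V\cup W,A}=\min(w_{V,A},w_{W,A}).\tag{4}$$

The function $d_W$ is 1-Lipschitz and satisfies
$$\max(|y|,d_W(x))\le d_W(z)\le|y|+d_W(x).$$
By (2), it follows that $e^{\rho_{W,A,B}}\le w_{W,\max(A,2B)}$ and $w_{W,A}\le e^{\rho_{W,A,2A}}$. Hence $\mathcal E(U)$ is the inductive limit of the spaces $E_A(W)$, where $A>0$ and $W$ is a conic neighborhood of $U$. A linear functional or seminorm on $\mathcal E(U)$ is continuous exactly when it is bounded on the unit ball of each of these spaces.

We assume from now on that $\mathcal E(\mathbb R^k)\ne\{0\}$, and we fix
$$\varphi\in\mathcal E(\mathbb R^k)\quad\text{with}\quad\varphi(0)=1.$$
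Such a function exists. Indeed, a nonzero entire function is nonzero at some real point, and $\mathcal E(\mathbb R^k)$ is invariant under real translations by the first inequality in (2).

## 3. The expansion

Integrals are over $\mathbb R^k$ unless another domain is shown.

**Lemma.** *There are constants $b,C\ge1$, depending only on $k$, with the following property. For every integer $n\ge1$ and every $r>0$ there is an entire function $J$ such that, for all $z\in\mathbb C^k$,*
$$\int J(z-\xi)\,d\xi=1,\qquad \int|J(z-\xi)|\,\max\Big(1,\frac{e^5|z-\xi|}{r}\Big)^n d\xi\le Ce^{\,n+bn|y|/r}.$$
*When $z$ ranges over a compact set, the second integrand has a common integrable majorant.*

*Proof.* Let $\sigma(z)=\prod_{l=1}^k(\sin z_l)/z_l$. For $t\in\mathbb C$, both $|\sin t|$ and $|(\sin t)/t|$ are at most $e^{|\operatorname{Im}t|}$. Hence
$$|\sigma(z)|\le e^{k|y|}/\max(1,|z|).$$
Put $N=4kn$, $\lambda=e^5/r$, $I=\int\sigma(\xi)^Nd\xi$, and
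$$J(z)=I^{-1}\lambda^k\sigma(\lambda z)^N .$$
For real $|t|\le1/N$ we have $((\sin t)/t)^N\ge(1-t^2/6)^N\ge1/2$. Since $N$ is even, this gives $I\ge N^{-k}$. Since $N-n\ge3k$, the second integrand is therefore at most
$$N^ke^{kN\lambda|y|}\,\lambda^k\max(1,\lambda|x-\xi|)^{-3k}.$$
This provides the majorant. It also gives the inequality with $b=4k^2e^5$, because $N^k\le(4k)^kk!\,e^n$. Finally, $\int J(z-\xi)\,d\xi$ is entire in $z$ and equals $1$ for real $z$, so it equals $1$ everywhere. ∎

**Proposition.** *Let $W,V_1,V_2\subset\mathbb R^k$ be nonempty sets such that, for some $L\ge1$,*
$$d_W(\xi)\le L\max\big(d_{V_1}(\xi),d_{V_2}(\xi)\big)\qquad(\xi\in\mathbb R^k).\tag{5}$$
*For each $A>0$ there are $A',C>0$ such that every $f\in E_A(W)$ has a pointwise convergent expansion*
$$f=\sum_{n\ge1}(g_{1,n}+g_{2,n}),\qquad g_{j,n}\in E_{A'}(\mathbb R^k),\qquad\|g_{j,n}\|_{V_j,A'}\le Ce^{-n}\|f\|_{W,A}.$$

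*Proof.* Increase $A$ so that $\varphi\in E_A(\mathbb R^k)$, and assume $\|f\|_{W,A}\le1$. Below, $C$ denotes constants independent of $f$, $n$ and the points involved.

**Step 0: scales and kernels.** Choose $r_n>0$ with $\beta(12Ar_n)=n$. Then $r_n$ increases to $\infty$. For $n\ge2$, inequality (3) with $t=r_n/r_{n-1}$ gives
$$\frac{n-1}{r_{n-1}}\le\frac n{r_n},\qquad\text{and hence}\qquad r_{n-1}\ge\frac{r_n}2.\tag{6}$$
Let $J_n$ be the kernel of the Lemma for $r=r_n/(6L)$. Put
$$c=6Lb,\qquad Y_n=e^{cn|y|/r_n},\qquad M=w_{\mathbb R^k,2A}(z),\qquad q=\frac{|z-\xi|}{r_n}.$$
The Lemma gives
$$\int|J_n(z-\xi)|\,d\xi\le Ce^nY_n,\qquad\int|J_n(z-\xi)|\,(6Lq)^n\,d\xi\le Ce^{-4n}Y_n.\tag{7}$$

**Step 1: Taylor polynomials.** Let $z,\zeta\in\mathbb C^k$. By (2) and $|\operatorname{Im}\zeta|\le d_W(\zeta)$,
$$\alpha(|\operatorname{Re}\zeta|/A)+\alpha(|x-\operatorname{Re}\zeta|/A)\ge\alpha\big(|x|/(2A)\big),$$
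$$\beta(Ad_W(\zeta))+\beta(A|y-\operatorname{Im}\zeta|)\le\beta(2A|y|)+\beta(3Ad_W(\zeta)).$$
Therefore, for every $z$,
$$|f(\zeta)\varphi(z-\zeta)|\le Ce^nM\qquad\text{if }d_W(\zeta)\le4r_n.\tag{8}$$

For $\xi\in\mathbb R^k$, substitute $\zeta=\xi+\tau(z-\xi)$ and expand in powers of $\tau\in\mathbb C$:
$$f\big(\xi+\tau(z-\xi)\big)\,\varphi\big((1-\tau)(z-\xi)\big)=\sum_{m\ge0}a_m(z,\xi)\,\tau^m.$$
The coefficients $a_m$ are jointly continuous and entire in $z$. Taking $\tau=1$ shows that they sum to $f(z)$. If $d_W(\xi)\le2r_n$, then (8) applies whenever $|\tau|q\le2$, so Cauchy's inequalities give
$$|a_m(z,\xi)|\le Ce^nM\,(q/2)^m.\tag{9}$$

Define $P_n(z,\xi)=\sum_{m<n}a_m(z,\xi)$ if $d_W(\xi)\le2r_n$, and $P_n(z,\xi)=0$ otherwise. Then, for every $\xi\in\mathbb R^k$,
$$\begin{aligned}|P_n(z,\xi)|&\le Ce^nM(1+q^n)&&\text{for all }z,\\ |f(z)-P_n(z,\xi)|&\le Ce^nMq^n&&\text{if }d_W(z)\le r_n.\end{aligned}\tag{10}$$
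The first bound follows from (9). For the second there are two cases. If $q\le1$, then $d_W(\xi)\le2r_n$, and we sum (9) over $m\ge n$. If $q>1$, we combine the first bound with (8) at $\zeta=z$.

**Step 2: averaging and telescoping.** Put $F_0=0$ and
$$F_n(z)=\int J_n(z-\xi)P_n(z,\xi)\,d\xi,\qquad h_n=F_n-F_{n-1}.$$
These functions are entire, by (10) and the majorant in the Lemma. From (7), (10) and $\int J_n(z-\xi)\,d\xi=1$ we obtain
$$|F_n(z)|\le Ce^{2n}MY_n\quad\text{for all }z,\qquad|f(z)-F_n(z)|\le Ce^{-3n}MY_n\quad\text{if }d_W(z)\le r_n.$$
Since $r_n\to\infty$, the second bound shows that $F_n\to f$ pointwise. Thus $f=\sum h_n$. By (6), for $n\ge2$ we have $Y_{n-1}\le Y_n$ and $r_{n-1}\ge r_n/2$. Hence
$$|h_n(z)|\le\begin{cases}Ce^{2n}MY_n&\text{for all }z,\\ Ce^{-3n}MY_n&\text{if }d_W(z)\le r_n/2.\end{cases}\tag{11}$$
For $n=1$, both bounds follow from the bound for $F_1$ after enlarging $C$.

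**Step 3: splitting each term.** Let $\Gamma_1=\{\xi\in\mathbb R^k:d_{V_1}(\xi)\ge d_{V_2}(\xi)\}$ and $\Gamma_2=\mathbb R^k\setminus\Gamma_1$. By (5), $d_W\le Ld_{V_j}$ on $\Gamma_j$. Define the entire functions
$$\chi_{j,n}(z)=\int_{\Gamma_j}J_n(z-\xi)\,d\xi,\qquad g_{j,n}=\chi_{j,n}h_n.$$
Then $g_{1,n}+g_{2,n}=h_n$, and $|\chi_{j,n}|\le Ce^nY_n$ by (7). We claim that
$$|g_{j,n}(z)|\le\begin{cases}Ce^{3n}MY_n^2&\text{for all }z,\\ Ce^{-2n}MY_n^2&\text{if }d_{V_j}(z)\le r_n/(6L).\end{cases}\tag{12}$$
The first bound is immediate from (11). For the second, let $d_{V_j}(z)\le r_n/(6L)$. Then one of the two factors of $g_{j,n}(z)$ is small:

- If $|z-\xi|\ge r_n/(6L)$ for all $\xi\in\Gamma_j$, then $|\chi_{j,n}(z)|\le Ce^{-4n}Y_n$ by (7).
- Otherwise some $\xi\in\Gamma_j$ has $|z-\xi|<r_n/(6L)$. In that case
$$d_W(z)\le|z-\xi|+Ld_{V_j}(\xi)\le(1+2L)\frac{r_n}{6L}\le\frac{r_n}2,$$
so $|h_n(z)|\le Ce^{-3n}MY_n$ by (11).

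In either case, the general bound for the other factor gives (12).

**Step 4: return to the weights.** Put $A'=(120c+2)A$ and $t=2c\,d_{V_j}(z)/r_n$, so that $Y_n^2\le e^{tn}$.

If $t\le1$, then $d_{V_j}(z)\le r_n/(6L)$, and (12) gives $|g_{j,n}(z)|\le Ce^{-n}M$. If $t>1$, then (12) gives $|g_{j,n}(z)|\le Ce^{-n}Me^{5tn}$, and by (3),
$$5tn=5t\,\beta(12Ar_n)\le\beta\big(120cA\,d_{V_j}(z)\big).$$
In both cases (2) yields $|g_{j,n}(z)|\le Ce^{-n}w_{V_j,A'}(z)$, which is the required norm bound.

Finally, (3) gives $tn\le n+\beta(12Ar_nt)$ for every $t\ge0$. Taking $t=2c|y|/r_n$, we get $Y_n^2\le\exp\{n+\beta(24cA|y|)\}$. The first bound in (12) now shows that $g_{j,n}\in E_{A'}(\mathbb R^k)$. ∎

## 4. Proof of the theorem

For a closed cone $K$ and $\varepsilon>0$, the set
$$K^\varepsilon=\{0\}\cup\{\xi\in\mathbb R^k:d_K(\xi)<\varepsilon|\xi|\}$$
is a conic neighborhood of $K$. Every conic neighborhood $W$ of $K$ contains some $K^\varepsilon$, because $d_K$ is bounded away from zero on the compact, possibly empty, set
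$$S_W=\{\xi\in\mathbb R^k\setminus W:|\xi|=1\}.$$

### Statement 1

Let $f\in E_A(W)$, where $W$ is a conic neighborhood of $U$. Apply the Proposition with $V_1=V_2=W$ and $L=1$. The partial sums of the expansion lie in $\mathcal E(\mathbb R^k)$. They converge to $f$ in $E_{A'}(W)$, and hence in $\mathcal E(U)$. ∎

### Statement 3

Let $u_j$ be a continuous extension of $u$ to $\mathcal E(K_j)$. By (4), $\mathcal E(K_1)\cap\mathcal E(K_2)=\mathcal E(K_1\cup K_2)$. Both $u_j$ are continuous on $\mathcal E(K_1\cup K_2)$, so by statement 1 they agree there. Thus, as in [1, 4], the formula
$$\hat u(f_1+f_2)=u_1(f_1)+u_2(f_2)$$
defines a linear extension of $u$ to $\mathcal E(K_1)+\mathcal E(K_2)$.

Let $W$ be a conic neighborhood of $K_1\cap K_2$, and let $A>0$. By compactness, there is $\varepsilon>0$ such that $\max(d_{K_1},d_{K_2})>\varepsilon$ on $S_W$. Put $V_j=K_j^\varepsilon$. No point of $S_W$ lies in the closures of both $V_1$ and $V_2$. Hence $\max(d_{V_1},d_{V_2})\ge1/L$ on $S_W$ for some $L\ge1$. Since $0\in W$, homogeneity gives
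$$d_W(\xi)\le|\xi|\le L\max\big(d_{V_1}(\xi),d_{V_2}(\xi)\big)\qquad(\xi\notin W).$$
On $W$ we have $d_W=0$, so (5) holds everywhere.

For $f\in E_A(W)$, apply the Proposition and put $f_j=\sum_ng_{j,n}$. Then $f=f_1+f_2$ and $\|f_j\|_{V_j,A'}\le C\|f\|_{W,A}$. Since $u_j$ is continuous on $E_{A'}(V_j)$, the functional $\hat u$ is defined and continuous on $E_A(W)$. As $W$ and $A$ were arbitrary, $\hat u$ is a continuous extension of $u$ to $\mathcal E(K_1\cap K_2)$. ∎

### Statement 2

This part does not use the Proposition. It is a direct version of a standard compactness argument for inductive limits (compare [6, 7]).

Write $u$ also for its continuous extension to $\mathcal E(K_1\cup K_2)$. For integers $m\ge1$ put
$$w_{j,m}=w_{K_j^{1/m},\,m},\qquad W_m=K_1^{1/m}\cup K_2^{1/m}.$$
The weights $w_{j,m}$ increase with $m$, and each weight defining $\mathcal E(K_j)$ is dominated by one of them. We shall choose $c_1,c_2,\ldots>0$ so that the functions $v_{j,m}=\sum_{l=1}^mc_lw_{j,l}$ satisfy
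$$f\text{ entire},\quad|f|\le\min(v_{1,m},v_{2,m})\quad\Longrightarrow\quad|u(f)|<1.\tag{13}$$
By (4), any such $f$ lies in $E_m(W_m)$, so $u(f)$ is defined.

For $m=0$ we set $v_{j,0}=0$, and (13) is trivial. Suppose that (13) holds for $m-1$ but that no choice of $c_m$ works. Then there are entire functions $f_n$ with
$$|f_n|\le v_{j,m-1}+w_{j,m}/n\quad(j=1,2),\qquad|u(f_n)|\ge1.$$
By (4), the $f_n$ are bounded in $E_m(W_m)$. By Montel's theorem, a subsequence converges locally uniformly to an entire function $f$ with $|f|\le\min(v_{1,m-1},v_{2,m-1})$. By (1) and (2),
$$\log\frac{w_{W_m,2m}(z)}{w_{W_m,m}(z)}\ge\beta(m|y|)+\alpha\Big(\frac{|x|}m\Big)-\alpha\Big(\frac{|x|}{2m}\Big)\to\infty\qquad(|z|\to\infty).$$
The subsequence therefore converges in $E_{2m}(W_m)$, so $|u(f)|\ge1$. This contradicts (13) for $m-1$ and completes the induction.

For $f\in\mathcal E(K_j)$ define
$$p_j(f)=\lim_{m\to\infty}\ \sup_z\frac{|f(z)|}{v_{j,m}(z)}.$$
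The suprema are nonincreasing in $m$ and eventually finite, so $p_j$ is a seminorm. It is continuous because $p_j(f)\le c_m^{-1}\sup(|f|/w_{j,m})$ for every $m$.

If $f\in\mathcal E(\mathbb R^k)$ and $p_1(f)+p_2(f)<1$, then (13) applies for large $m$. By homogeneity,
$$|u(f)|\le p_1(f)+p_2(f)\qquad(f\in\mathcal E(\mathbb R^k)).$$
By the Hahn–Banach theorem, the functional $(f,f)\mapsto u(f)$ extends to a linear functional $\Lambda$ on $\mathcal E(K_1)\times\mathcal E(K_2)$ with $|\Lambda(f_1,f_2)|\le p_1(f_1)+p_2(f_2)$. The functionals $\Lambda(\cdot,0)$ and $\Lambda(0,\cdot)$ are continuous on $\mathcal E(K_1)$ and $\mathcal E(K_2)$ respectively. Their restrictions to $\mathcal E(\mathbb R^k)$ are the required $u_1$ and $u_2$. ∎

### The minimal carrier cone

As in [1], the theorem implies that every $u\in\mathcal E'(\mathbb R^k)$ has a smallest carrier cone. Let $K$ be the intersection of all carrier cones of $u$, and let $W$ be a conic neighborhood of $K$. Since $S_W$ is compact, some finite intersection of carrier cones lies in $W$. By statement 3, $u$ extends continuously to $\mathcal E(W)$. By statement 1, these extensions are compatible as $W$ shrinks. Together they define a continuous extension of $u$ to $\mathcal E(K)$.

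**Remark.** The Proposition and statements 1 and 3 use no property of $\alpha$ other than monotonicity. Condition (1) is used only in statement 2.
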